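\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\mg}{m_{3/2}}
\newcommand{\meff}{m_\varphi^{2\,\mathrm{eff}}}

\begin{document}

\begin{center}
{\LARGE\bf Vacuum stability in supersymmetric theories\\[2mm]
with heavy modes of finite mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\centerline{\bf\large Abstract}
\begin{quote}
We determine how massive chiral and vector multiplets affect the metastability of a supersymmetry-breaking vacuum, without assuming any hierarchy between their masses, the supersymmetry breaking scale and the gravitino mass. For rigid and local $N=1$ theories we derive an exact upper bound on the effective sGoldstino mass, in terms of the masses and of the Yukawa couplings between one heavy field and two sGoldstinos. The bound is optimal, reduces to the formula of Brizi and Scrucca for large masses, and leads to a necessary and sufficient condition for metastability. We then examine the sign rules known from that limit. Without gauge fields these Yukawa couplings never help, but with gauge fields a non-zero value may be required. In rigid theories with constant gauge couplings, vector multiplets help whenever all the fermion square masses other than the Goldstino's exceed an explicit threshold. For small $D$-terms this is $(\sqrt6-\sqrt2)\,\kappa|F|$, where $\kappa$ is the largest charge. A $U(1)\times U(1)$ model shows that the threshold cannot be lowered.
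\end{quote}

\section{Introduction}

At a stationary point with broken supersymmetry, the scalar partners of the Goldstino cannot be given an arbitrary supersymmetric mass. Their average square mass is tied to the sectional curvature $R$ of the scalar manifold along the auxiliary field $F$, and its positivity is necessary for metastability \cite{GRS1} (see also \cite{DD}). This condition was extended to gauge theories in \cite{GRS3}. For chiral multiplets it is also sufficient if the superpotential can be chosen at will \cite{Covi}.

In a given model, however, the remaining multiplets have definite masses and couplings. Brizi and Scrucca \cite{BS1} integrated them out and found
\be
\meff \simeq \big(R-\lambda\,|M|^{-2}\lambda^\dagger+4\,q_aM^{-2ab}q_b\big)|F|^2+2\mg^2\,. \label{BS}
\ee
Here $|M|^2$ and $M^2_{ab}$ are the square masses of the heavy chiral and vector multiplets, and $\lambda_\alpha$ and $q_a$ are the Yukawa couplings and charges along $F$. Heavy chiral multiplets thus work against metastability and heavy vector multiplets in its favor. The formula is the first term of an expansion in $|F|/M^2$ and $\mg/M$.

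Less is known outside this regime. The negative term also appears in the analysis of approximately supersymmetric critical points in \cite{MMW}. Necessary conditions at finite mass along the directions that preserve supersymmetry were derived in \cite{SO}. In canonical Wess--Zumino models, stability is known to force $\lambda_\alpha=0$ exactly \cite{KS}. The closest work is \cite{BS2}, which keeps the vector masses finite in rigid supersymmetry and includes the mixing of the sGoldstino with the Goldstone partners. There the other chiral multiplets are made arbitrarily heavy, so that the Yukawa term is absent, and the bound is worked out for a single $U(1)$. Our aim is to keep all masses and the couplings $\lambda_\alpha$ fixed and finite, to find the exact counterpart of (\ref{BS}), and to establish when its two sign rules hold.

The mechanism can be seen with one light and one heavy complex scalar. Take
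\be
V=m^2|l|^2+M^2|h|^2+\re\big(2a\,\bar l h+2b\,lh+b_l\,l^2+b_h\,h^2\big)\,,
\ee
with real parameters, $a,b>0$ and $|b_h|<M^2$. Eliminating $h$ lowers the average light square mass by
\be
\frac12\bigg[\frac{(a+b)^2}{M^2+b_h}+\frac{(a-b)^2}{M^2-b_h}\bigg]\ \ge\ \frac{\max\{a^2,b^2\}}{M^2}\,.
\ee
When the splitting $b_h$ is negligible, the two mixings give the usual sum $(a^2+b^2)/M^2$. When it is not, only the larger of the two is unavoidable. In a supersymmetric theory the analogues of $b_l$ and $b_h$ depend on cubic couplings that do not appear in (\ref{BS}), and we shall optimize over these exactly.

In section 2 we do so for chiral multiplets. In section 3 we add vector multiplets, with a general gauge group and gauge kinetic function. The exact bound is (\ref{main}) and the necessary and sufficient condition is (\ref{light}). The threshold above which vector multiplets help is (\ref{mc}). The whole analysis is classical and concerns two-derivative Lagrangians near a stationary point.

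\section{Models with chiral multiplets}

We treat rigid and local supersymmetry together by writing $\sigma=M_{\rm Pl}^{-2}$, with $\sigma=0$ in the rigid case. In terms of $w=e^{\sigma K/2}W$ and its K\"ahler-covariant derivatives, we define
\be
F^I=g^{I\bar J}\nabla_{\bar J}\bar w\,,\quad \mu_{IJ}=\nabla_I\nabla_Jw\,,\quad \lambda_{IJK}=\nabla_I\nabla_J\nabla_Kw\,.
\ee
The potential is $V=|F|^2-3\sigma|w|^2$. We take $\mg=\sigma w$ real at the point of interest, and non-zero if $\sigma\neq0$.

For tangent vectors we write $\ip yz=g_{I\bar J}z^I\bar y^{\bar J}$. We regard $\mu$ as the antilinear map with $\ip{\mu y}{z}=\mu_{IJ}y^Iz^J=\ip{\mu z}{y}$, and define a Hermitian map $S$ by $\ip y{Sz}=-R_{I\bar JK\bar L}z^I\bar y^{\bar J}F^K\bar F^{\bar L}$. Stationarity means $\mu F=2\mg F$. The quadratic part of the potential is
\be
V_2(z)=A(z)+\re B(z,z)\,,\qquad A(z)\equiv\ip z{Az}\,,
\ee
where \cite{DD}
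\begin{align}
&A=\mu^2+S+\sigma\big(|F|^2-FF^\dagger\big)-2\mg^2\,, \label{A}\\
&B(y,z)=\lambda(F,y,z)-\mg\ip{\mu y}{z}\,. \label{B}
\end{align}
We assume $F\neq0$ and set $f=F/|F|$. The average sGoldstino mass is then $m_\varphi^2=A(f)=R|F|^2+2\mg^2$, with $R|F|^2=\ip f{Sf}$.

\subsection{Integrating out heavy chiral multiplets}

Let $\cH$ be a complex subspace orthogonal to $f$, with orthonormal basis $e_\alpha$. We call its directions heavy, but assume only that $V_2$ is positive on it. Since
\be
A(z)=\tfrac12\big[V_2(z)+V_2(iz)\big]\,, \label{half}
\ee
$A$ is then positive on $\cH$ too. For a linear form $\ell$ on $\cH$ we can therefore define
\be
\|\ell\|^2=\max_{y\in\cH}\frac{|\ell(y)|^2}{A(y)}=-\min_{y\in\cH}\big[A(y)+2\,\re\ell(y)\big]\,.
\ee
In components this is $\ell\,(A|_\cH)^{-1}\ell^\dagger$.

Integrating out the heavy fields gives the exact quadratic potential $V_2^{\rm eff}(\varphi)=\min_{y\in\cH}V_2(\varphi f+y)$ for the sGoldstino. Its maximum and minimum on the circle $|\varphi|=1$ are the two effective sGoldstino square masses, and its average on this circle is $\meff$.

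The mixing with the heavy fields is described by two linear forms on $\cH$, namely $a(y)=\ip f{Ay}$ and $\beta(y)=B(f,y)$. We isolate them by letting the heavy fields rotate with or against the phase of $\varphi$:
\begin{align}
&\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,V_2\big(e^{i\theta}f+e^{i\theta}y\big)=m_\varphi^2+A(y)+2\,\re a(y)\,, \label{av1}\\
&\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,V_2\big(e^{i\theta}f+e^{-i\theta}y\big)=m_\varphi^2+A(y)+2\,\re\beta(y)\,. \label{av2}
\end{align}
Both expressions are at least $\meff$ for every $y\in\cH$. Minimizing over $y$ gives
\be
\meff\le m_\varphi^2-\max\big\{\|a\|^2,\|\beta\|^2\big\}\,. \label{bound}
\ee
From (\ref{A}), (\ref{B}) and stationarity one has
\be
a(e_\alpha)=\ip f{Se_\alpha}\,,\qquad \beta(e_\alpha)=|F|\lambda_\alpha\,,\qquad \lambda_\alpha\equiv\lambda(f,f,e_\alpha)\,.
\ee
The first mixing is thus due to curvature and the second to the Yukawa couplings. Since $A$ does not depend on $\lambda_{IJK}$, the couplings $\lambda_\alpha$ can only lower the bound, however light the heavy fields are.

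As an illustration, suppose that the scalar manifold is a product of a light and a heavy factor, that $\mu$ is block diagonal with heavy block $M$, and that $V=0$ in supergravity. Then $a=0$, and for any value of $M/\mg$
\be
\meff\le R|F|^2+2\mg^2-|F|^2\,\lambda\,\big(|M|^2+\mg^2\big)^{-1}\lambda^\dagger\,.
\ee

\subsection{Saturating the bound}

We now hold fixed $K$, the stationary point, the values there of $W$ and of its first two derivatives, and the couplings $\lambda_\alpha$. This fixes $A$ and $\beta$. The other cubic couplings are left free. Any change $\delta B$ with $\delta B(f,\cH)=0$ can then be produced. Indeed, in a basis whose first vector is $F$, the assignment $C_{1IJ}=\delta B_{IJ}$ extends to a totally symmetric tensor $C$, and a cubic term in $W$ shifts $\lambda_{IJK}$ by $C_{IJK}$.

We are left with a completion problem. Let $A$ be any Hermitian form, $\cH$ a subspace, $f$ a vector not in $\cH$, and $\beta$ a linear form on $\cH$. We claim that a symmetric $B$ with $B(f,\cdot)|_\cH=\beta$ and $A+\re B>0$ exists if and only if
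\be
A>0\qquad\text{and}\qquad \|\beta\|^2<A(f)\,. \label{crit}
\ee
This is a symmetric variant of the theorem on contractive completions of \cite{P,DKW}, and it has a short direct proof.

Necessity follows from (\ref{half}) and (\ref{av2}). For sufficiency, use $A$ as scalar product. Extend $\beta$ by zero on the orthogonal complement of $\cH$, which does not change its norm. Choose an orthonormal basis whose first vector is $f/\sqrt{A(f)}$, and rotate the other vectors so that $\beta/\sqrt{A(f)}$ has components $(b_1,b_2,0,\dots,0)$ with $b_2$ real. By assumption $|b_1|^2+b_2^2<1$. The matrix
\be
B=\begin{pmatrix}b_1&b_2\\ b_2&-\bar b_1\end{pmatrix}\oplus 0
\ee
is symmetric and has the required first row. The rows of its $2\times2$ block are orthogonal, so its operator norm is $(|b_1|^2+b_2^2)^{1/2}<1$. Hence $A+\re B>0$. In dimension one, $\cH=0$ and $B=0$ suffices.

Now apply (\ref{crit}) on $\mathbb Cf\oplus\cH$ to the form $V_2(\varphi f+y)-t|\varphi|^2$. Given that $A$ is positive on $\cH$, the two conditions become $t<m_\varphi^2-\|a\|^2$ and $t<m_\varphi^2-\|\beta\|^2$. For any $t$ below the right-hand side of (\ref{bound}), there is thus a superpotential with the given data for which the heavy fields are stable and both effective sGoldstino square masses exceed $t$. The bound is therefore optimal, for the lower of the two masses as well as for their average.

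\section{Models with chiral and vector multiplets}

We next gauge a group of isometries with real Killing potentials $P_a$, allowing for Fayet--Iliopoulos terms. The vector fields $\xi_a^I=g^{I\bar J}\partial_{\bar J}P_a$ are holomorphic, and gauge transformations act along $i\xi_a$. The charges are the Hermitian maps $q_az=z^I\nabla_I\xi_a$, and the vector mass matrix is $M^2_{ab}=2\,\re\ip{\xi_a}{\xi_b}$. With $h_{ab}$ the real part of the gauge kinetic function and $D^a=h^{ab}P_b$, the potential acquires the term $\frac12h^{ab}P_aP_b$. Differentiating it twice adds to (\ref{A}) and (\ref{B}) the terms
\begin{align}
&\Delta A(z)=h^{ab}\,\overline{\pi_a(z)}\,\pi_b(z)+D^a\ip z{q_az}\,, \label{dA}\\
&\Delta B(z,z)=h^{ab}\pi_a(z)\pi_b(z)-\tfrac12D^aD^bz^Iz^J\nabla_I\nabla_Jh_{ab}\,,
\end{align}
where $\pi_a(z)=\ip{\xi_a}z-D^bz^I\partial_Ih_{ab}$. From now on $A$ and $B$ include these terms.

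Gauge invariance of the superpotential and its first derivative give
\be
\ip F{\xi_a}=\mg P_a\,,\qquad \mu\xi_a=-q_aF+\mg\xi_a+\sigma P_aF\,. \label{gauge}
\ee
At a stationary point the Goldstone directions $i\xi_a$ are null vectors of $V_2$. This is equivalent to the identity, also used in \cite{BS2},
\be
B(\xi_a,z)=\ip{\xi_a}{Az}\qquad\text{for all }z\,. \label{gold}
\ee
In particular $A_{ab}=\ip{\xi_a}{A\xi_b}$ is both Hermitian and symmetric, hence real.

As in \cite{BS1}, each vector multiplet is supposed to absorb a chiral one, so that the $\xi_a$ are linearly independent over $\mathbb C$. We call $\cG$ their complex span, and $\cG_0$ the real span of the $i\xi_a$. We also assume $F\notin\cG$, which is automatic in the rigid case by (\ref{gauge}).

The formulae simplify when $h_{ab}$ is constant. We then set $h_{ab}=\delta_{ab}$ by absorbing the gauge couplings in $P_a$, and write $d^2=D^aD_a$. Stationarity reads
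\be
\mu F=2\mg F-D^a\xi_a\,. \label{stat}
\ee
Combining (\ref{gauge}) and (\ref{stat}) with $\ip{\mu F}{\xi_a}=\ip{\mu\xi_a}F$ yields the relation of \cite{GRS3},
\be
\ip F{q_aF}=\tfrac12M^2_{ab}D^b+\big(\sigma|F|^2-\mg^2\big)D_a\,. \label{rel}
\ee
The same two equations give $\mu^2F=(4\mg^2-\sigma d^2)F+D^a(q_aF-3\mg\xi_a)$. The whole sGoldstino row of $A$ is therefore independent of $\mu$:
\begin{align}
&AF=SF+\big(2\mg^2-\sigma d^2\big)F+2D^a\big(q_aF-\mg\xi_a\big)\,, \label{row}\\
&m_\varphi^2=R|F|^2+2\mg^2+\frac{M^2_{ab}D^aD^b+\big(\sigma|F|^2-4\mg^2\big)d^2}{|F|^2}\,. \label{mphi}
\end{align}

\subsection{Integrating out heavy chiral and vector multiplets}

The heavy subspace $\cH$ is now spanned by $\cG$ and by orthonormal vectors $e_\alpha$ orthogonal to both $\cG$ and $F$. It does not contain $f$. Stability of the heavy modes means that $V_2$ is positive on $\cH$ outside $\cG_0$. A non-zero $z$ and $iz$ cannot both lie in $\cG_0$, so (\ref{half}) again makes $A$ positive on $\cH$. The derivation of (\ref{bound}) then goes through unchanged, for any gauge kinetic function.

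To separate the two kinds of multiplets, we replace $e_\alpha$ by vectors that are $A$-orthogonal to $\cG$, and define
\begin{align}
&\hat e_\alpha=e_\alpha-\xi_a\,A^{-1ab}\ip{\xi_b}{Ae_\alpha}\,,\qquad \hat A_{\alpha\beta}=\ip{\hat e_\alpha}{A\hat e_\beta}\,,\\
&\hat a_\alpha=a(\hat e_\alpha)\,,\qquad \Sigma_V=a(\xi_b)\,A^{-1bc}\,\overline{a(\xi_c)}\,,
\end{align}
where $A^{-1ab}$ is the inverse of $A_{ab}$. By (\ref{gold}), $\beta(\xi_b)=\overline{a(\xi_b)}$. Since $A_{ab}$ is real, $\cG$ contributes the same amount $\Sigma_V$ to $\|a\|^2$ and to $\|\beta\|^2$.

The remaining components of $\beta$ have the form $\beta(\hat e_\alpha)=|F|(\lambda_\alpha-\lambda^0_\alpha)$, where $\lambda^0_\alpha$ does not depend on the cubic couplings. For constant $h_{ab}$ one still has $\beta(e_\alpha)=|F|\lambda_\alpha$, so that
\be
|F|\lambda^0_\alpha=\ip{\xi_b}{Af}\,A^{-1bc}\,\ip{\xi_c}{Ae_\alpha}\,.
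\ee
The bound (\ref{bound}) becomes
\be
\meff\le m_\varphi^2-\Sigma_V-\max\Big\{\hat a\hat A^{-1}\hat a^\dagger,\ |F|^2(\lambda-\lambda^0)\hat A^{-1}(\lambda-\lambda^0)^\dagger\Big\}\,. \label{main}
\ee

Let us check that this contains (\ref{BS}). Take $h_{ab}$ constant, $|F|=\epsilon\to0$ and $\mg=O(\epsilon)$. Keep the couplings, $M^2_{ab}$ and the invertible heavy block $M$ of $\mu$ fixed, with no supersymmetric mixing between the $e_\alpha$ and the light fields. Writing $q_a$ also for $\ip f{q_af}$, eq.~(\ref{rel}) gives $D^a=2M^{-2ab}q_b|F|^2+O(\epsilon^4)$. Eq.~(\ref{row}) then gives $a=O(\epsilon^2)$, while (\ref{gauge}) gives $\ip{\xi_a}{Ae_\alpha}=O(\epsilon)$. It follows that $\Sigma_V$ and $\hat a\hat A^{-1}\hat a^\dagger$ are $O(\epsilon^4)$, that $\lambda^0=O(\epsilon^2)$, and that $\hat A=|M|^2+O(\epsilon^2)$. By (\ref{mphi}), the right-hand side of (\ref{main}) equals that of (\ref{BS}) up to $O(\epsilon^4)$.

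\subsection{Saturating the bound}

We fix the same data as in section 2.2, together with the gauging and $h_{ab}$. Two things have to be checked: that the completion problem keeps its solution under the constraint (\ref{gold}), and that this solution comes from a gauge-invariant superpotential.

Consider any pair $A,B$ obeying (\ref{gold}). We claim that (\ref{crit}) is necessary and sufficient for $A+\re B$ to become positive outside $\cG_0$ after a change of $B$ that preserves (\ref{gold}) and $\beta$. Necessity again follows from (\ref{half}) and (\ref{av2}). For sufficiency, let $\cG'$ be the $A$-orthogonal complement of $\cG$. Eq.~(\ref{gold}) gives $B(\cG,\cG')=0$. For real $u^a,v^a$ and $z'\in\cG'$ we thus have
\be
V_2\big((u^a+iv^a)\xi_a+z'\big)=2A_{ab}u^au^b+V_2(z')\,,
\ee
and it is enough to make $V_2$ positive on $\cG'$. Let $f'$ be the component of $f$ in $\cG'$, and $\beta'$ the restriction of $B(f',\cdot)$ to $\cH\cap\cG'$. Then $A(f)=A(f')+\Sigma_V$ and $\|\beta\|^2=\|\beta'\|^2+\Sigma_V$. Condition (\ref{crit}) therefore holds on $\cG'$, where the construction of section 2.2 applies.

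The resulting change $\delta B$ vanishes when either argument lies in $\cG$. Since $F\notin\cG$, it can be written as $C(F,\cdot,\cdot)$ for a cubic form $C$ on the quotient of the tangent space by $\cG$. The $\xi_a$ are independent and close under commutators. By the holomorphic Frobenius theorem there are then gauge-invariant holomorphic functions $u$, vanishing at the stationary point, whose differentials are coordinates on this quotient. We add $\frac16C(u,u,u)$ to $W$ in the rigid case. In supergravity we multiply $W$ by $1+C(u,u,u)/(6w)$, with $w$ evaluated at the stationary point. This respects gauge invariance, leaves the fixed data untouched, and shifts $\lambda_{IJK}$ by $C$. Applying the result to $V_2-t|\varphi|^2$ as before shows that (\ref{main}) is optimal.

The same argument controls the lightest physical scalar of the full theory, with all the light fields included. In the unitary gauge the kinetic norm is
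\be
N(z)=\min_{v}\,|z+iv^a\xi_a|^2=|z|^2-M^{-2ab}\big(\bar p_ap_b-\re p_ap_b\big)\,,
\ee
where $p_a=\ip{\xi_a}z$. All physical square masses exceed $t$ exactly when $V_2-tN$ is positive outside $\cG_0$. This form has the blocks
\be
A_t(z)=A(z)-t\big(|z|^2-M^{-2ab}\bar p_ap_b\big)\,,\quad B_t(z,z)=B(z,z)-t\,M^{-2ab}p_ap_b\,,
\ee
which obey (\ref{gold}). We conclude that \emph{a gauge-invariant superpotential with the given data and with all scalar square masses larger than $t$ exists if and only if}
\be
A_t>0\qquad\text{and}\qquad |B_t(f,y)|^2<A_t(f)\,A_t(y)\quad\text{for all non-zero } y\in\cH\,. \label{light}
\ee
The choice $t=0$ gives the metastability condition, and $t=\frac34\sigma V$ gives the strict Breitenlohner--Freedman condition when $V<0$.

For $t=0$, the first inequality does not involve the cubic couplings. The second confines the Yukawa couplings to the ellipsoid
\be
|F|^2(\lambda-\lambda^0)\hat A^{-1}(\lambda-\lambda^0)^\dagger<m_\varphi^2-\Sigma_V\,. \label{ell}
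\ee
This is non-empty whenever $A>0$, because $m_\varphi^2-\Sigma_V=A(f')$. If the $\lambda_\alpha$ can also be adjusted, positivity of the Hermitian block $A$ is thus the only condition.

\subsection{Sign of the vector effect}

We now ask when the positive gauge term in (\ref{mphi}) outweighs the level repulsion that the gauging itself produces. Consider a rigid theory with $h_{ab}=\delta_{ab}$ and $d>0$. We remove the curvature term from $A$ and study
\be
A^0=A-S=\mu^2+\sum_a\xi_a\xi_a^\dagger+D^aq_a\,,\qquad \Delta=\inf_{y\perp f}A^0(f+y)\,.
\ee
The quantity $\Delta$ is the net effect of the vector multiplets. On a flat manifold it is the right-hand side of (\ref{main}) for $\cH=f^\perp$ and $\lambda=\lambda^0$. By (\ref{rel}) and (\ref{mphi}), $A^0(f)$ is exactly the term $4q_aM^{-2ab}q_b|F|^2$ of (\ref{BS}).

Let $n^a=D^a/d$, and set $q=n^aq_a$, $\xi=n^a\xi_a$ and $\alpha=|\xi|$. Let $\kappa$ be the largest absolute eigenvalue of $q$. With a suitable phase for the gaugini $\chi^a$, the fermion mass matrix is the antilinear map
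\be
\mathcal M(z,\chi)=\big(\mu z+\sqrt2\,\bar\chi^a\xi_a,\ \sqrt2\,\ip z{\xi_a}\big)\,.
\ee
It annihilates the Goldstino $(F,D/\sqrt2)$. We call $m_{1/2}$ the smallest fermion mass on the orthogonal complement of the Goldstino. We shall prove that \emph{$A^0>0$, and hence $\Delta>0$, whenever $m_{1/2}^2>m_c^2$}, where
\be
m_c^2=\begin{cases}\kappa\Big(\sqrt6\,|F|-\sqrt{2(|F|^2-d^2)}\Big)\,,& d^2\le\frac23|F|^2\,,\\[2mm] 2\kappa d\,,& d^2\ge\frac23|F|^2\,.\end{cases} \label{mc}
\ee
If moreover $S\ge0$, as on a flat manifold, then $A>0$ and suitable cubic couplings make the stationary point metastable.

For the proof we absorb $\kappa$ into $F$ and $d$, so that $q$ has norm one. We write
\be
b=|F|^2/\alpha^2\,,\qquad x=\ip f{qf}\,,\qquad E=2|F|^2+d^2\,.
\ee
Eq.~(\ref{rel}) says that $x=d/b$, so $b\ge d$. For a unit vector $y\perp f$, set $\rho=\ip f{qy}$, $s=\ip y{qy}$ and $p^2=\sum_a|\ip{\xi_a}y|^2$. Decompose $\mu y=c\,\xi/\alpha+v$ with $v\perp\xi$. The symmetry of $\mu$ and the relation $\mu\xi=-qF$ give $|c|^2=b|\rho|^2$. Together with (\ref{row}), this yields
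\be
A^0(f)=2dx\,,\qquad \ip f{A^0y}=2d\rho\,,\qquad A^0(y)=|v|^2+b|\rho|^2+p^2+ds\,. \label{three}
\ee
Hence $A^0>0$ if and only if $T\equiv2A^0(y)-4b|\rho|^2$ is positive for all such $y$.

We first use the fermion masses. For any $m\le m_{1/2}$, the quantity $|\mathcal M\psi|^2$ is at least $m^2$ times the squared norm of the part of $\psi$ orthogonal to the Goldstino. Taking $\psi=(0,n)$ gives
\be
m_{1/2}^2\le E/b\le E/d\,. \label{gapmax}
\ee
Taking instead $\psi=(y,\chi)$, with $\bar\chi^a=-\tau c\,n^a/(\sqrt2\alpha)$ and $\tau$ real, gives
\be
|v|^2+(1-\tau)^2|c|^2+2p^2\ge m^2+r\tau^2|c|^2\,,\qquad r=m^2b/E\,. \label{gap}
\ee
It follows that
\be
T\ge m^2+2ds-\gamma\,b|\rho|^2\,,\qquad \gamma=2+(1-\tau)^2-r\tau^2\,. \label{T}
\ee
We choose $m^2$ slightly above $m_c^2$ and below $m_{1/2}^2$. The Cauchy--Schwarz inequality gives $2d+\sqrt{2(|F|^2-d^2)}\le\sqrt6|F|$, so that $m^2>2d$ in both cases of (\ref{mc}). If $r\ge2/3$, the choice $\tau=3$ makes $\gamma\le0$, and $T\ge m^2-2d>0$. Otherwise we take $\tau=1/(1-r)$, for which $\gamma=(2-3r)/(1-r)>0$.

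We next use the bound on the charges. Since $1\pm q\ge0$, we have $|\rho|^2\le(1\pm x)(1\pm s)$ for both signs. For $s\ge-x$, the lower sign gives $|\rho|^2\le1-x^2$, and therefore
\be
T\ge T_0\equiv m^2-2dx-\gamma\,b\,(1-x^2)\,.
\ee
For $-1\le s\le-x$, the upper sign bounds $T$ from below by a linear function of $s$, whose values at the two ends are $m^2-2d$ and $T_0$. It thus remains to show that $T_0>0$. Substituting $x$, $\gamma$ and $r$ gives
\be
\frac{(1-r)E}{b}\,T_0=m^2\Big(\frac{2|F|^2}{b}+3b\Big)-m^4-2E\,. \label{poly}
\ee
For $d^2\le\frac23|F|^2$ we use $2|F|^2/b+3b\ge2\sqrt6|F|$. The right-hand side of (\ref{poly}) is then positive for $m^2$ between the two values $\sqrt6|F|\pm\sqrt{2(|F|^2-d^2)}$, of which the lower is $m_c^2$. For $d^2\ge\frac23|F|^2$ the bracket increases with $b$ on $b\ge d$, so it is at least $2d+E/d$. The right-hand side is then at least $(m^2-2d)(E/d-m^2)$, which is positive by (\ref{gapmax}). This completes the proof.

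The same estimates control the error in the vector term of (\ref{BS}). Eq.~(\ref{gap}) with $\tau=1$ gives $A^0(y)\ge\frac12m_{1/2}^2-d$. Using (\ref{three}), (\ref{gapmax}) and $|\rho|\le1$, and restoring $\kappa$, we find for $m_{1/2}^2>2\kappa d$
\be
1-\frac{8\kappa^2V}{m_{1/2}^2\big(m_{1/2}^2-2\kappa d\big)}\le\frac{\Delta}{4\,q_aM^{-2ab}q_b|F|^2}\le1\,.
\ee
Neither this estimate nor (\ref{mc}) depends on the number of fields or on the gauge group.

In supergravity with constant $h_{ab}$ we obtain a sufficient condition, which we do not claim to be optimal. Define $A^0=A-S$, $\Delta$ and $m_{1/2}$ as above; the Goldstino is now an eigenvector of $\mathcal M$ with eigenvalue $2\mg$. For a unit vector $y\perp f$, eqs.~(\ref{A}), (\ref{dA}) and (\ref{row}) give
\be
A^0(y)\ge\Lambda\equiv\tfrac12m_{1/2}^2-\kappa d+\sigma|F|^2-2\mg^2\,,\quad |\ip f{A^0y}|\le2d\Big(\kappa+\frac{\mg\alpha}{|F|}\Big)\,.
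\ee
By (\ref{mphi}), $\Delta$ then exceeds its ungauged value $2\mg^2$ whenever $\Lambda>0$ and
\be
\big(2\alpha^2+\sigma|F|^2-4\mg^2\big)\Lambda>4\big(\kappa|F|+\mg\alpha\big)^2\,.
\ee

\subsection{Examples}

We end with two rigid models with canonical K\"ahler potential and linear gauge action, so that $\xi_a=q_a\phi$. In both, $W$ can be prescribed freely on the slice through the stationary point orthogonal to $\cG$. The remaining entries of $\mu$ then follow from (\ref{gauge}).\footnote{The instabilities found below are strict. They survive the small changes of parameters needed to make the charges commensurate.}

The first model shows that (\ref{mc}) cannot be lowered. Fix $|F|$ and $d$, choose $b\ge d$ and $\alpha_2>0$, and set $\cos\vartheta=d/b$ and $\alpha_1=|F|/\sqrt b$. On four fields with orthonormal basis $(f,e_2,e_1,g)$, let $U(1)\times U(1)$ act with
\be
q_1=\begin{pmatrix}\Gamma&0\\0&\Pi\end{pmatrix},\qquad q_2=\frac{\alpha_2}{\alpha_1}\begin{pmatrix}0&J\\J^T&0\end{pmatrix},
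\ee
where
\be
\Gamma=\begin{pmatrix}\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\cos\vartheta\end{pmatrix},\quad \Pi=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad J=\begin{pmatrix}\sin\vartheta&0\\-\cos\vartheta&1\end{pmatrix}.
\ee
The two charges commute because $\Gamma J=J\Pi$. At the point $\phi=\alpha_1g$ one has $\xi_1=\alpha_1e_1$ and $\xi_2=\alpha_2e_2$. A Fayet--Iliopoulos term sets $D^a=(d,0)$, so that $\kappa=1$. On the slice we take $W=|F|z_f+\frac12M_gz_g^2$ plus arbitrary cubic terms, with $M_g$ large. Eq.~(\ref{gauge}) gives
\be
\mu f=-\sqrt b\cos\vartheta\,e_1\,,\quad \mu e_2=-\sqrt b\sin\vartheta\,e_1\,,\quad \mu e_1=-\sqrt b\,\big(\cos\vartheta\,f+\sin\vartheta\,e_2\big)\,,
\ee
and the stationarity condition (\ref{stat}) holds. The restriction of $A$ to the plane $(f,e_2)$ is
\be
\begin{pmatrix}2b\cos^2\!\vartheta&2b\sin\vartheta\cos\vartheta\\ 2b\sin\vartheta\cos\vartheta&\alpha_2^2-b\cos2\vartheta\end{pmatrix},\qquad \det=2b\cos^2\!\vartheta\,(\alpha_2^2-b)\,.
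\ee
For $\alpha_2^2<b$ one therefore has $\Delta<0$, and there is a tachyon for every choice of cubic couplings.

The fermion spectrum consists of the Goldstino, one state of mass $M_g$, and two Dirac fermions. The square masses of the latter are the eigenvalues of
\be
\begin{pmatrix}2|F|^2/b+b&-\sqrt{2b}\,\alpha_2\sin\vartheta\\ -\sqrt{2b}\,\alpha_2\sin\vartheta&2\alpha_2^2\end{pmatrix}.
\ee
At $\alpha_2^2=b$ this matrix has trace $2|F|^2/b+3b$ and determinant $2E$, so its eigenvalues are the roots of (\ref{poly}). Now take $b=\max\{d,\sqrt{2/3}\,|F|\}$ and let $\alpha_2^2$ approach $b$ from below. For $d^2\le2|F|^2$ we obtain unstable models with $m_{1/2}^2\to m_c^2$. For $d^2>2|F|^2$ we obtain unstable models with $m_{1/2}^2\to E/d$. By (\ref{gapmax}) this is the largest possible value, so in this range no attainable lower bound on the fermion masses guarantees stability. For $d^2<\frac23|F|^2$ both diagonal entries of $A$ displayed above stay positive in the limit, and the instability is due entirely to level repulsion.

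The second model shows that the ellipsoid (\ref{ell}) need not contain the origin. Take one $U(1)$ and three fields with basis $(f,e,h)$, in units where $|F|=1$, and let
\be
q=\begin{pmatrix}d&1&2\\1&1&0\\2&0&1\end{pmatrix},\qquad \phi=q^{-1}e\,,\qquad W\big|_{\rm slice}=z_f-2z_h^2+\tfrac12\lambda z_f^2z_h+\dots
\ee
The dots stand for the other cubic terms. We take $d$ small and adjust the Fayet--Iliopoulos term so that $D=d$. Then $\xi=e$, the point is stationary, and
\be
\mu=-\begin{pmatrix}0&d&0\\d&1&2\\0&2&4\end{pmatrix},\qquad A=\begin{pmatrix}2d^2&2d&4d\\2d&6+d+d^2&10\\4d&10&20+d\end{pmatrix}.
\ee
With $\cH$ spanned by $e$ and $h$, one finds at leading order in $d$ that $\|a\|^2=\frac45d^2<m_\varphi^2=2d^2$, so that $A>0$. To the same order $\Sigma_V=\frac23d^2$, $\hat A=\frac{10}3$ and $\lambda^0=\frac{10}3d$. Condition (\ref{ell}) becomes
\be
\Big|\lambda-\frac{10}3\,d\Big|<\frac{2\sqrt{10}}3\,d\,.
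\ee
This disk excludes $\lambda=0$. The vacuum can thus be made metastable, but only if the sGoldstino has a non-zero Yukawa coupling to the heavy chiral field.

\section{Conclusion}

We have found that the effect of massive multiplets on the sGoldstino can be bounded exactly, with no expansion in their masses. In rigid supersymmetry and in supergravity,
\be
\meff\le m_\varphi^2-\Sigma_V-\max\Big\{\hat a\hat A^{-1}\hat a^\dagger,\ |F|^2(\lambda-\lambda^0)\hat A^{-1}(\lambda-\lambda^0)^\dagger\Big\}\,.
\ee
The first term is the mass with the heavy fields frozen, and includes the direct gauge contribution. The second is the repulsion from the Goldstone partners. The third is the repulsion from the heavy chiral multiplets, given by the larger of a Hermitian and a holomorphic mixing. Both sGoldstino masses can be brought arbitrarily close to this value by a choice of the cubic couplings that do not appear in it. The companion condition (\ref{light}) is necessary and sufficient for the stability of all the scalars, in the same sense.

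The two sign rules of \cite{BS1} behave differently at finite mass. The rule for chiral multiplets is exact in the absence of gauge fields. In their presence the most favorable Yukawa coupling moves from zero to $\lambda^0$, and a vanishing coupling can be incompatible with metastability. The rule for vector multiplets holds in rigid theories with constant gauge couplings down to the threshold (\ref{mc}), which is of the order of the supersymmetry-breaking splittings, and it can fail immediately below. The optimal threshold in supergravity, or with field-dependent gauge couplings, remains to be determined.

\end{document}
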